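\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\prep}{\operatorname{Prep}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Simultaneously preperiodic parameters]{The optimal dimension bound for simultaneously preperiodic parameters of polynomials in normal form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
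Let $d\ge n>m>1$, and consider the polynomials $z^d+t_1z^{m-1}+\cdots+t_m$ for which $n$ given distinct complex numbers are all preperiodic. We prove that their Zariski closure in $\bA^m$ has dimension at most $\lfloor n/(n-m+1)\rfloor$, and that this bound is attained for every $d$, $m$ and $n$. For $n=m+1$, it replaces the bound $m-1$ of Ghioca, Hsia and Nguyen by $\lfloor (m+1)/2\rfloor$. We also prove finiteness results for $n>d$, and an explicit height gap which does not depend on the starting points.
\end{abstract}

\maketitle

\section{Introduction}

In a family of dynamical systems with $m$ parameters, one expects that more than $m$ starting points are seldom preperiodic at the same time, unless they are dynamically related. This form of the principle of unlikely intersections goes back to Baker and DeMarco \cite{BD11,BD13}. Favre and Gauthier \cite{FG} proved it for polynomial families over curves defined over number fields, and Ji and Xie \cite{JX} recently proved it for non-exceptional rational maps over any base. Thus each component of the Zariski closure of the simultaneously preperiodic parameters is accounted for by dynamical relations. It remains to decide which relations can hold together in a given family, and so how large this closure can be. We study this question for the family
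$$\bff_t(z):=z^d+t_1z^{m-1}+\cdots+t_{m-1}z+t_m,\qquad d>m>1.$$

Let $\prep(c_1,\dots,c_n)$ be the set of $t\in\bA^m(\C)$ such that each $c_i$ is preperiodic for $\bff_t$. By its dimension we mean that of its Zariski closure. Ghioca, Hsia and Nguyen \cite[Theorem~1.1]{GHN} proved that $\dim\prep(c_1,\dots,c_{m+1})\le m-1$ if the $c_i$ are distinct; the case $m=2$ is due to Ghioca, Hsia and Tucker \cite{GHT}. Our main result gives the best possible bound.

\begin{thm}\label{main}
Let $d>m>1$ and $n>m$ be integers, and let $c_1,\dots,c_n\in\C$ be distinct. Then
$$\dim\prep(c_1,\dots,c_n)\le\left\lfloor\frac{n}{n-m+1}\right\rfloor.$$
Whenever $n\le d$, equality holds for some choice of the $c_i$. In particular, for all $d>m>1$, the largest value of $\dim\prep(c_1,\dots,c_{m+1})$ is $\lfloor (m+1)/2\rfloor$.
\end{thm}

So the Zariski closure contains no hypersurface once $m\ge4$. The plane in $\bA^3$ exhibited in \cite[Introduction]{GHN} occurs in the last dimension where this is possible. With more than $d$ starting points, there are further restrictions.

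\begin{thm}\label{many}
Let $n>d>m>1$, and let $c_1,\dots,c_n\in\C$ be distinct.
\begin{itemize}
\item[(a)] If $m\le d-2$, then $\dim\prep(c_1,\dots,c_n)\le d/(n-m+1)$. In particular, the set is finite for $n\ge d+m$.
\item[(b)] If $m=d-1$, then $\dim\prep(c_1,\dots,c_n)\le (2d-2)/(n-m+1)$. In particular, the set is finite for $n\ge 3d-3$.
\item[(c)] If $d\ge2m^2$, then $\prep(c_1,\dots,c_n)$ is finite.
\end{itemize}
\end{thm}

For $d\ge2m^2$, the two theorems determine the largest possible dimension for every $n>m$. For smaller $d$ we do not determine it when $n$ lies between $d$ and the thresholds in (a) and (b). The threshold $d+m$ is optimal for infinitely many pairs $(d,m)$ (Example~\ref{ex1}), but we do not claim that $3d-3$ is optimal.

The proof of Theorem~\ref{main} also makes the theorem of \cite{GHN} quantitative. We write $\widehat h_f$ for the canonical height of $f$.

\begin{thm}\label{gap}
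Let $d>m>1$, and let $c_1,\dots,c_{m+1}\in\Qbar$ be distinct. Then the set of $t\in\bA^m(\Qbar)$ such that
$$\sum_{i=1}^{m+1}\widehat h_{\bff_t}(c_i)\le\frac{0.32}{d(m+1)}$$
is not Zariski dense in $\bA^m$.
\end{thm}

Finally, for most choices of $m+1$ starting points we can decide finiteness.

\begin{cor}\label{criterion}
Let $d>m>1$, let $c_1,\dots,c_{m+1}\in\C$ be distinct, and put $Q(z):=\prod_i(z-c_i)$. Assume that every solution of $\sum_i x_i/Q'(c_i)=0$ in which each $x_i$ is zero or a root of unity has $x_1=\cdots=x_{m+1}$. Then $\prep(c_1,\dots,c_{m+1})$ is finite if and only if $\sum_i c_i^d/Q'(c_i)\ne0$. In particular, it is finite for all $(c_1,\dots,c_{m+1})\in\mathbb Q^{m+1}$ outside a hypersurface.
\end{cor}

The paper is organized as follows. Section~\ref{useful} collects the results we need. In Section~\ref{proof} we prove Theorems~\ref{main} and~\ref{gap}. Instead of restricting to special lines as in \cite{GHN}, we intersect each component of the Zariski closure with the hyperplane at infinity, and we deduce from Zhang's inequality that the result is a torsion subvariety of a torus. (For the use of the line at infinity in the study of a single plane polynomial map, see \cite{DFR,MY}.) The extremal examples are obtained by deforming a polynomial with prescribed ramification. This section does not use \cite{JX}. Section~\ref{more} does, and combines it with B\"ottcher expansions in the manner of \cite{BD13} to prove Theorem~\ref{many} and Corollary~\ref{criterion}. Along the way we obtain a second proof of the inequality in Theorem~\ref{main}.

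\section{Useful results}\label{useful}

Throughout, $n>m$, the points $c_1,\dots,c_n$ are distinct, and
$$r:=n-m+1\ge2.$$
We identify $\bA^m$ with the space $\cP$ of polynomials of degree less than $m$, so that $\bff_t(z)=z^d+t(z)$. An element of $\cP$ is determined by its values at any $m$ of the $c_i$. Equivalently, \emph{a nonzero element of $\cP$ is nonzero at $r$ or more of the $c_i$}. We embed the hyperplane at infinity $\bP(\cP)$ in $\bP^{n-1}$ by $A\mapsto(A(c_1):\cdots:A(c_n))$.

Let $N\ge1$ and $D:=d^{N-1}$. Since $m-1\le d-2$, induction on $N$ gives
\begin{equation}\label{leading}
\bff_t^N(c_i)=t(c_i)^D+\text{terms of lower degree in }t.
\end{equation}
Hence $\Phi_N(t):=(1:\bff_t^N(c_1):\cdots:\bff_t^N(c_n))$ extends to a finite morphism $\bP^m\to\bP^n$. It pulls back $\{x_0=0\}$ to $D$ times the hyperplane at infinity. On that hyperplane it agrees with the map $[D]$ which raises each coordinate to the power $D$.

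We write $h$ for the Weil height of a point of $\bP^M(\Qbar)$, and also for the corresponding normalized height of a cycle. The latter is the arithmetic intersection number for the metric $\|x_j\|=|x_j|/\max_i|x_i|$ on $\mathcal O(1)$. It is additive, and nonnegative on effective cycles. The height of a hyperplane is the weighted sum of the logarithmic Mahler measures of its equation at the archimedean places and of its logarithmic Gauss norms at the other places. We use the following facts; see \cite[Theorem~6.2]{Z1}, \cite[Theorem~1.10]{Z2} and \cite{DP}.

\begin{thm}\label{zhang}
Let $Z\subset\bP^M$ be an irreducible variety over $\Qbar$.
\begin{itemize}
\item[(a)] We have $h([D]_*Z)=D^{\dim Z+1}h(Z)$. If $Z\not\subset\{x_0=0\}$, then $h(Z\cdot\{x_0=0\})\le h(Z)$.
\item[(b)] If the points of height at most $\eta$ are Zariski dense in $Z$, then $h(Z)\le(\dim Z+1)\,\eta\deg Z$.
\item[(c)] If $h(Z)=0$, then $Z$ is \emph{torsion}: it is the closure of a torsion translate of a subtorus, in the torus of the smallest coordinate subspace containing $Z$.
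\end{itemize}
\end{thm}

A conjugacy class contains only finitely many polynomials $\bff_t$, so the next statement is a case of \cite[Theorem~1.6]{De}.

\begin{thm}\label{dense}
Let $V\subset\bA^m$ be irreducible of dimension $k\ge1$. The parameters for which $k$ given starting points are all preperiodic are Zariski dense in $V$.
\end{thm}

We also need Thom's existence theorem \cite{Th}; see also \cite{EKS}.

\begin{thm}\label{thom}
Assign to each of finitely many points of $\C$ a partition of $d$, and assume that the sum of $a-1$ over all parts $a$ of all these partitions is $d-1$. Then there is a polynomial of degree $d$ whose multiplicities over each of these points are given by the corresponding partition.
\end{thm}

The following result is used only in Section~\ref{more}.

\begin{thm}[\cite{JX,MS}]\label{relations}
Let $V\subset\bA^m$ be irreducible of dimension $k\ge1$, with $V\cap\prep(c_1,\dots,c_n)$ Zariski dense in $V$. Let $K=\C(V)$, and let $\bff\in K[z]$ be the generic member of the family over $V$. Among any $k+1$ of the starting points, none of which is preperiodic for $\bff$, there are two distinct ones $c_i,c_j$ such that
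$$\bff^N(c_i)=g(\bff^N(c_j))$$
for some $N\ge1$ and some nonconstant $g\in\overline K[z]$ commuting with an iterate of $\bff$.
\end{thm}

Indeed, $\bff$ is not isotrivial, so it is not exceptional. By \cite[Theorem~1.4]{JX}, the given $(k+1)$-tuple lies on a subvariety of $(\bP^1_K)^{k+1}$ of dimension at most $k$ which is preperiodic under $\bff\times\cdots\times\bff$. By \cite{MS}, a proper irreducible periodic subvariety satisfies an equation $x_i=\gamma$ with $\gamma$ periodic, or an equation $x_i=g(x_j)$ with $g$ as above.

We end this section with a height estimate. For algebraic $c_i$ and $t$, put $H(t):=\sum_i\widehat h_{\bff_t}(c_i)$.

\begin{lemma}\label{height}
We have $h(\Phi_N(t))\le(d^N+d)H(t)+C$ for all $N\ge1$, where $C$ depends only on $d,m,n$ and an upper bound for the heights of the $c_i$.
\end{lemma}

\begin{proof}
At a place $v$, let $\|t\|=\max(1,|t_1|,\dots,|t_m|)$ and $G_v(z)=\lim d^{-j}\log^+|\bff_t^j(z)|$. Let $\gamma_v=2m$ if $v$ is archimedean, and $\gamma_v=1$ otherwise. If $|z|>\gamma_v\|t\|^{1/2}$, then $|\bff_t(z)|\ge|z|^d/2\ge|z|$ in the first case and $|\bff_t(z)|=|z|^d$ in the second. Hence, for every $z$,
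$$\log^+|z|\le G_v(z)+\tfrac12\log\|t\|+\log\gamma_v.$$
Summing over the places gives $h(\Phi_N(t))\le d^NH(t)+\frac12h(t)+\log 2m$. Lagrange interpolation gives $h(t)\le h(\Phi_1(t))+O(1)$. So the case $N=1$ yields $h(t)\le2dH(t)+O(1)$, and the lemma follows.
\end{proof}

\section{Proof of our main result}\label{proof}

\begin{prop}\label{boundary}
Let $V\subset\bA^m$ be irreducible of dimension $k\ge1$. Let $W\subset\bP^{n-1}$ be an irreducible component of the intersection of its closure $\overline V\subset\bP^m$ with the hyperplane at infinity.
\begin{itemize}
\item[(a)] If the $c_i$ are algebraic and the algebraic points with $H(t)\le\eta$ are Zariski dense in $V$, then $h(W)\le(k+1)\,d\,\eta\deg V$.
\item[(b)] If $V\cap\prep(c_1,\dots,c_n)$ is Zariski dense in $V$, then $W$ is torsion.
\end{itemize}
\end{prop}

\begin{proof}
(a) The cycle $Z:=(\Phi_N)_*\overline V$ has degree $D^k\deg V$, and $Z\cdot\{x_0=0\}\ge D\,[D]_*W$. Since $\dim W=k-1$, Theorem~\ref{zhang} and Lemma~\ref{height} give
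$$D^{k+1}h(W)\le h(Z)\le(k+1)\bigl((dD+d)\eta+C\bigr)D^k\deg V.$$
Divide by $D^{k+1}$ and let $N\to\infty$.

(b) The $c_i$ may be transcendental, so we run the same argument on a model. By \eqref{leading}, fixed preperiodicity relations for $c_1,\dots,c_m$ have no common solution at infinity, and so they have finitely many solutions. Thus every point of $\prep(c_1,\dots,c_n)$ is algebraic over $\Qbar(c_1,\dots,c_n)$. Consequently $V$ and $W$ are defined over a finite extension of this field.

Write this extension as $\Qbar(B)$, where $B$ is an affine variety on which all $c_i$ and $(c_i-c_j)^{-1}$ are regular. Choose a finite surjective map $b=(b_1,\dots,b_s)\colon B\to\bA^s$, with $s=0$ allowed. Let $\cV\subset B\times\bA^m$ and $\cW\subset B\times\bP^{n-1}$ be the closures of $V$ and $W$. Their dimensions are $\kappa:=k+s$ and $\kappa-1$.

Let $S\subset\cV(\Qbar)$ be the set of points where all $b_j$ are roots of unity and all $c_i$ are preperiodic. Each point of $V\cap\prep(c_1,\dots,c_n)$ spreads out to a subvariety of dimension $s$ which dominates $B$, and $S$ is dense in this subvariety. Hence $S$ is Zariski dense in $\cV$. The $c_i$ have bounded height on $S$, because they are integral over $\Qbar[b_1,\dots,b_s]$.

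Let $\Psi_N$ be the composition of $\bigl((1:b_1^D:\cdots:b_s^D),\Phi_N\bigr)$ with the Segre embedding. It is a quasi-finite morphism on $B\times\bP^m$. Let $Z$ be the closure of $\Psi_N(\cV)$, counted with the degree of $\Psi_N|_\cV$. In fixed affine coordinates on $\cV$, the map $\Psi_N$ is given by polynomials of degree $O(D)$. So $\deg Z=O(D^\kappa)$ by B\'ezout's theorem. By Lemma~\ref{height}, the heights on $\Psi_N(S)$ are bounded independently of $N$. Thus Theorem~\ref{zhang}(b) gives $h(Z)=O(D^\kappa)$.

The first Segre coordinate vanishes to order $D$ along the hyperplane at infinity of $B\times\bP^m$, and on this hyperplane $\Psi_N=[D]\circ\Psi_1$. Let $Y$ be the closure of $\Psi_1(\cW)$, which has dimension $\kappa-1$. Then $Z\cdot\{x_0=0\}\ge D\,[D]_*Y$, and therefore
$$D^{\kappa+1}h(Y)\le h(Z)=O(D^\kappa).$$
So $h(Y)=0$, and $Y$ is torsion. The Segre map is an injective homomorphism on tori, so $Y$ is the closure of a torsion coset in the product of $\bG_m^s$ with the torus of a coordinate subspace of $\bP^{n-1}$.

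Now $W$ is a component of the fiber of $Y$ over the generic point $(b_1,\dots,b_s)$. Hence $W$ is the closure of a coset of a subtorus. Moreover, if a character takes a constant value $\gamma$ on $W$, then some positive power of $\gamma$ is a Laurent monomial in the $b_j$. The same argument applies with $b_j+1$ in place of $b_j$. Since the $b_j$ and the $b_j+1$ are multiplicatively independent, $\gamma$ is a root of unity. So $W$ is torsion.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{main}]
Let $V$ be a component of dimension $k\ge1$ of the Zariski closure of $\prep(c_1,\dots,c_n)$, and let $W$ be as in Proposition~\ref{boundary}. A dense subset of the affine cone over $W$ is parametrized by
$$x_i=\zeta_i\chi_i(g)\quad(i\in I),\qquad x_i=0\quad(i\notin I),\qquad g\in\bG_m^k.$$
Here $I\subset\{1,\dots,n\}$, the $\zeta_i$ are roots of unity, and the $\chi_i$ are characters generating a group of rank $k$. Partition $I$ into blocks according to the value of $\chi_i$. There are at least $k$ blocks.

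The cone lies in the image of $\cP$ in $\C^n$, and distinct characters are linearly independent. So for each block $J$, the vector with entries $\zeta_i$ for $i\in J$ and $0$ elsewhere lies in the image of $\cP$. This forces $|J|\ge r$. The blocks are disjoint, so $kr\le n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gap}]
Apply Proposition~\ref{boundary}(a) with $n=m+1$ and $V=\bA^m$. Then $W$ is a hyperplane $\sum\lambda_ix_i=0$ in at least three variables, with all $\lambda_i\ne0$. It suffices to show that $h(W)>0.32$.

Let $\mu$ denote the logarithmic Mahler measure. By Jensen's formula, $\mu$ does not increase when we set all variables but three equal to zero. Furthermore, $\mu(\lambda_1x_1+\lambda_2x_2+\lambda_3x_3)$ is a symmetric convex function of the three numbers $\log|\lambda_i|$. So it is at least $\frac13\log|\lambda_1\lambda_2\lambda_3|+\mu(x_1+x_2+x_3)$. At a finite place, the logarithmic Gauss norm is at least $\frac13\log|\lambda_1\lambda_2\lambda_3|$. The product formula now gives $h(W)\ge\mu(x_1+x_2+x_3)=0.3230\ldots$, where the last value is due to Smyth \cite{Sm}.
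\end{proof}

It remains to prove that the bound in Theorem~\ref{main} is attained. By Theorem~\ref{dense}, applied to one point from each block, this follows from the next proposition.

\begin{prop}\label{construction}
Let $m<n\le d$ and $k:=\lfloor n/r\rfloor$. There exist $n$ distinct complex numbers, a partition of them into $k$ blocks, and an affine subspace $L\subset\bA^m$ of dimension $k$, such that $\bff_t$ is constant on each block for every $t\in L$.
\end{prop}

\begin{proof}
If $k=1$, take $n$ distinct $d$-th roots of unity and the line of polynomials $z^d+t_m$. Assume that $k\ge2$. Write $n=kr+\rho$ with $0\le\rho<r$, so that $m-1=(k-1)r+\rho$. We start from a degenerate configuration and then deform it.

\begin{lemma}\label{start}
There is $p\in\cP$ such that $z^d+p(z)$ has $r$ roots of multiplicity exactly $k$, and all its other roots are simple.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{start}]
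We have $(d-m)+r(k-1)+\rho=d-1$. So Theorem~\ref{thom} provides a polynomial $F$ of degree $d$ with multiplicities $(d-m+1,1,\dots,1)$ over $0$, with multiplicities $(k,\dots,k,1,\dots,1)$ over $1$, where $k$ occurs $r$ times, and with $\rho$ further simple branch points. Translate the variable so that the multiple root of $F$ is $0$, and take $p(z):=-z^dF(1/z)$. Then $\deg p\le m-1$, and the roots of $z^d+p(z)$ are the reciprocals of the roots of $F-1$.
\end{proof}

\begin{lemma}\label{theta}
Put $\xi_k:=0$ and $\Theta_j(\xi_1,\dots,\xi_{k-1}):=\prod_{l\ne j,\ l\le k}(\xi_j-\xi_l)$ for $1\le j<k$. The map $\Theta=(\Theta_1,\dots,\Theta_{k-1})$ has nonzero Jacobian at some point $\xi^0$ for which $\xi_1^0,\dots,\xi_k^0$ are distinct.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{theta}]
The lexicographic leading monomial of $\Theta_j$ is $\xi_1\cdots\xi_{j-1}\xi_j^{k-j}$. These monomials are multiplicatively independent, so the $\Theta_j$ are algebraically independent.
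\end{proof}

Let $z_1^0,\dots,z_r^0$ be the multiple roots of $z^d+p$. Since $d-kr\ge\rho$, there is a monic polynomial $R$ of degree $\rho$ whose roots are distinct simple roots of $z^d+p$. We introduce variables $\varepsilon$, $z_i$ and $\xi_{ij}$ for $1\le i\le r$ and $1\le j<k$. We set $\xi_{ik}:=0$ and define
$$c_{ij}:=z_i+\varepsilon\xi_{ij},\qquad Q_j(z):=\prod_{i=1}^r(z-c_{ij}),\qquad Q:=R\,Q_1\cdots Q_k.$$
Thus $Q$ is monic of degree $n$. Let $\Res$ denote the sum of the residues of a rational function of $z$ at its finite poles. Consider the equations
\begin{align}
\varepsilon^{1-k}\,(Q/Q_j)(c_{ij})&=\Theta_j(\xi^0) &&(1\le i\le r,\ 1\le j<k),\label{eqA}\\
\Res\bigl(z^{d+l}/Q\bigr)&=0 &&(0\le l\le r-2).\label{eqB}
\end{align}
Their left sides are polynomials in all the variables. We study them at $\varepsilon=0$ and $z_i=z_i^0$.

At $\varepsilon=0$, the left side of \eqref{eqA} is
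$$\Theta_j(\xi_{i1},\dots,\xi_{i,k-1})\cdot R(z_i)\prod_{i'\ne i}(z_i-z_{i'})^{k-1}.$$
The second factor is nonzero at $z_i^0$, and $\Theta$ is homogeneous of degree $k-1$. So we can solve \eqref{eqA} by taking each $(\xi_{ij})_j$ to be a nonzero multiple of $\xi^0$. At this solution, the Jacobian of \eqref{eqA} with respect to the $\xi_{ij}$ is invertible.

At $\varepsilon=0$, the equations \eqref{eqB} do not involve the $\xi_{ij}$. At $z_i=z_i^0$ we have $z^d+p=Qq$ for a polynomial $q$ with all $q(z_i^0)\ne0$. Since $\deg(z^lp)\le n-2$, the equations \eqref{eqB} hold there. For the same reason, the derivative of the $l$-th equation with respect to $z_i$ is
$$k\Res\frac{z^{d+l}}{(z-z_i^0)Q}=k\Res\frac{z^lq}{z-z_i^0}=k\,(z_i^0)^l\,q(z_i^0).$$
This matrix has rank $r-1$.

The whole system therefore has a Jacobian of full rank with respect to the $z_i$ and $\xi_{ij}$. By the implicit function theorem, it has a nearby solution for each small $\varepsilon\ne0$. At such a solution, $Q$ has $n$ distinct roots. We take them as starting points, and we take the roots of $Q_1,\dots,Q_{k-1}$ and $RQ_k$ as blocks.

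Let $\sigma$ be the remainder of $z^d$ modulo $Q$. If $\deg\sigma=n-1-l$ with $l\le r-2$, then $\Res(z^{d+l}/Q)$ is the leading coefficient of $\sigma$, contradicting \eqref{eqB}. So $\sigma\in\cP$, and $z^d-\sigma$ vanishes at all the starting points. For $j<k$, the polynomial $Q/Q_j$ has degree $n-r=m-1$. By \eqref{eqA} it is a nonzero constant on the $j$-th block, and it vanishes on the other blocks. Hence
$$L:=-\sigma+\operatorname{span}(1,\,Q/Q_1,\dots,Q/Q_{k-1})$$
has the required properties. This proves Proposition~\ref{construction}, and with it Theorem~\ref{main}.
\end{proof}

\section{Proofs of the finiteness results}\label{more}

Let $V$ be a component of dimension $k\ge1$ of the Zariski closure of $\prep(c_1,\dots,c_n)$. Let $\bff$ be the generic member of the family over $V$, and put $y_i:=\bff(c_i)$ and $e:=d-m+1\ge2$.

A \emph{place at infinity} is the absolute value on $\C(V)$ attached to a prime divisor of the normalization of $\overline V$ which lies over a component $W$ of $\overline V\setminus V$. We extend it to an algebraic closure of the completion. At such a place $v$, we have $|t|:=\max_j|t_j|>1$. We put
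$$T_v:=\{i:\ |y_i|=|t|\}.$$
This is the set of coordinates which do not vanish identically on $W$. The escape rate $\lim d^{-N}\log^+|\bff^N(y_i)|$ equals $\log|t|$ for $i\in T_v$, and it is smaller for $i\notin T_v$.

Let $\phi$ be the B\"ottcher coordinate of $\bff$, so that $\phi\circ\bff=\phi^d$. It has an expansion
$$\phi(z)=z+\sum_{j\ge e-1}a_jz^{-j},\qquad a_{e-1}=t_1/d,\qquad |a_j|\le|t|^{(j+1)/e}.$$
The last bound holds because $a_j$ is a polynomial of weight $j+1$ with rational coefficients in the $t_i$, where $t_i$ has weight $e+i-1$. On the set $|z|\ge|t|$, the function $\phi$ is therefore injective and satisfies
\begin{equation}\label{bottcher}
|\phi(z)-z|\le|t|\,|z|^{1-e},\qquad\text{and}\qquad\Bigl|\phi(z)-z-\frac{t_1}{dz}\Bigr|<1\ \text{ if }e=2.
\end{equation}

\begin{prop}\label{blocks}
There are a partition $T_v=I_1\sqcup\cdots\sqcup I_k$, complex polynomials $A_1,\dots,A_k\in\cP$ spanning the cone over $W$, and elements $u_1,\dots,u_k$ of absolute value $|t|$, with the following properties. The value $A_l(c_i)$ is a root of unity for $i\in I_l$ and is zero otherwise, and
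$$\phi(y_i)=A_l(c_i)\,u_l\qquad(i\in I_l).$$
In particular, $kr\le|T_v|$. Moreover, if $w$ is another place at infinity, then each $I_l$ is either contained in $T_w$ or disjoint from it.
\end{prop}

\begin{proof}
The points $c_i$ with $i\in T_v$ are not preperiodic for $\bff$. Suppose that two of them satisfy a relation $\bff^N(c_i)=g(\bff^N(c_j))$ as in Theorem~\ref{relations}. Since $g$ commutes with an iterate of $\bff$, we may take $N$ arbitrarily large with the same $g$. Comparing escape rates shows that $\deg g=1$. So $c_i$ and $c_j$ have equal escape rates at every place. The leading coefficient $\omega$ of $g$ is a root of unity, and $\phi\circ g=\omega\phi$ by uniqueness of the B\"ottcher coordinate. Hence $\phi(y_i)/\phi(y_j)$ is a root of unity, which is also the residue of $y_i/y_j$.

Since $\dim W=k-1$, we can choose $i_1,\dots,i_k\in T_v$ such that the residues of $y_{i_l}/y_{i_1}$ for $l\ge2$ are algebraically independent. No two of the points $c_{i_l}$ are related. By Theorem~\ref{relations}, every other $c_i$ with $i\in T_v$ is related to one of them, and it is related to only one. This defines the partition. Put $u_l:=\phi(y_{i_l})$, and write $\phi(y_i)=\zeta_iu_l$ for $i\in I_l$.

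The cone over $W$ has dimension $k$. It lies in the span of the $k$ vectors $(\zeta_i)_{i\in I_l}$, extended by zero, and so it equals this span. Each of these vectors is therefore the vector of values of some $A_l\in\cP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}(a) and (b)]
Since $kr\le|T_v|$, it suffices to prove that $|T_v|\le d$ if $e\ge3$, and that $|T_v|\le2d-2$ if $e=2$. We may assume that $|T_v|\ge m$.

Put $A:=\sum_lu_lA_l$ and $P:=\bff-A$. Then $P(c_i)=y_i-\phi(y_i)$ for $i\in T_v$. By \eqref{bottcher} and interpolation, the coefficients of $P$ have absolute value at most $1$. Let $\overline P$ and $\overline A$ be the reductions of $P$ and $A/u_1$ over the residue field. Then $\overline P$ is monic of degree $d$, and $\overline A$ is nonzero of degree at most $d-2$.

If $e\ge3$, then \eqref{bottcher} gives $\overline P(c_i)=0$ for all $i\in T_v$. If $e=2$, it gives $\overline A(c_i)\overline P(c_i)=\beta$ for all $i\in T_v$, where $\beta$ is the residue of $-t_1/(du_1)$. Both bounds follow by counting roots.
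\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}(c)]
Suppose that $V$ exists. Since $n>d\ge2m^2$, we have
$$r>n/2,\qquad r>2(m-1)^2,\qquad e>m.$$
So $k=1$ by Theorem~\ref{main}. Any two of the sets $T_v$ meet, and hence they are all equal to one set $T$ by Proposition~\ref{blocks}. We may assume that $1\in T$. For each place $v$ at infinity there is $A_v\in\cP$ with $A_v(c_1)=1$ such that
\begin{equation}\label{Av}
\phi(y_i)=A_v(c_i)\phi(y_1)\quad\text{at }v,\text{ for }i\in T.
\end{equation}
The values $A_v(c_i)$ are roots of unity for $i\in T$, and they are zero for $i\notin T$. The previous proof gives $|T|\le d<n$, so $A_v$ is nonconstant.

The next lemma is a special case of a result of Pakovich and Shparlinski \cite{PS}; we include the short proof.

\begin{lemma}\label{level}
Let $A,B\in\C[z]$ have the same degree $a\ge1$. If $|A|=|B|=1$ at more than $2a^2$ points, then $A/B$ is constant.
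\end{lemma}

\begin{proof}[Proof of Lemma~\ref{level}]
Let $A^*,B^*$ be obtained by conjugating the coefficients. The curves $A(z)A^*(w)=1$ and $B(z)B^*(w)=1$ in $\bP^1\times\bP^1$ have intersection number $2a^2$, so they share a component. On its normalization, $z$ and $w$ are nonconstant and $A(z)/B(z)=B^*(w)/A^*(w)$. This function has no zero or pole where $z=\infty$, where $w=\infty$, or where both $z$ and $w$ are finite. So it is constant.
\end{proof}

Since $|T|>2(m-1)^2$, the polynomial $A_v$ is determined by its degree. Thus the set $\mathcal A$ of all the $A_v$ has at most $m-1$ elements. For $i\in T$, consider the regular function
$$\prod_{A\in\mathcal A}\bigl(y_i-A(c_i)y_1\bigr)$$
on $V$. By \eqref{bottcher} and \eqref{Av}, its absolute value at each place at infinity is at most $|t|^{m-2}|t|^{2-e}<1$. So it vanishes identically, and $y_i/y_1$ is constant on $V$. Therefore $A_v=A$ does not depend on $v$.

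Put $U:=y_1$. The polynomial $\bff-UA$ vanishes at $c_i$ for all $i\in T$, and $|T|\ge m$. So it has constant coefficients:
$$\bff(z)=z^d+p(z)+UA(z),\qquad p\in\cP.$$
Let $E:=\{A(c_i):i\in T\}$, so that $|E|\ge|T|/(m-1)>m$. For $\eta\in E$, equation \eqref{Av} gives $\phi(\bff(\eta U))=\eta^d\phi(\bff(U))$. By \eqref{bottcher}, we get $|\bff(\eta U)-\eta^d\bff(U)|<1$. This difference is a polynomial in $U$ with complex coefficients, and $|U|>1$, so it is zero.

Write $A=\sum\alpha_jz^j$ and $p=\sum p_jz^j$. Put $q_j(x):=\alpha_{j-1}x^{j-1}+p_jx^j$ for $0\le j\le m$, where $\alpha_{-1}=p_m=0$. Comparing the coefficients of $U^j$ gives
$$q_j(\eta)=\eta^dq_j(1)\qquad(\eta\in E).$$
Since $\deg q_j<m<|E|$, each nonzero $q_j$ has $q_j(1)\ne0$, and any two nonzero $q_j$ are proportional.

Let $a:=\deg A\ge1$. The monomial $x^a$ occurs in $q_{a+1}$, so $q_j=0$ unless $j\in\{a,a+1\}$. The monomial $x^{a-1}$ does not occur in $q_{a+1}$, so it does not occur in $q_a$. Hence $A=\alpha_az^a$ and $p(0)=0$. It follows that $c_i=0$ for $i\notin T$. All $n$ starting points are therefore roots of $z^d+p(z)$, which contradicts $n>d$.
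\end{proof}

\begin{proof}[Proof of Corollary~\ref{criterion}]
Here $n=m+1$, and the image of $\cP$ in $\C^n$ is the hyperplane $\sum x_i/Q'(c_i)=0$. Suppose that $V$ exists. The hypothesis and Proposition~\ref{blocks} show that $k=1$ and that all the $\phi(y_i)$ are equal. So all the $y_i$ are equal, and
$$\sum_i\frac{c_i^d}{Q'(c_i)}=\sum_i\frac{y_i}{Q'(c_i)}=0.$$
Conversely, if the first sum vanishes, there is a line in $\bA^m$ along which $\bff_t(c_1)=\cdots=\bff_t(c_n)$. Theorem~\ref{dense} then gives infinitely many parameters.

Finally, suppose that the $c_i$ are rational and that the hypothesis fails. Then it fails for a solution with no proper vanishing subsum. By Mann's theorem \cite{Ma}, after scaling, the nonzero entries of this solution have order dividing the product of the primes up to $m+1$. This leaves finitely many vectors $(x_i)$. For each of them, $\sum x_i/Q'(c_i)$ is a nonzero rational function of the starting points, since it has a pole along $c_i=c_j$ whenever $x_i\ne x_j$. Also, $\sum c_i^d/Q'(c_i)$ is the complete symmetric polynomial of degree $d-m$, which is nonzero. This proves the last assertion.
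\end{proof}

We close with two examples. The first shows that the threshold in Theorem~\ref{many}(a) cannot be lowered in general.

\begin{example}\label{ex1}
Let $j\ge3$, $d=2j$ and $m=j+1$. Let $\zeta$ be a primitive $j$-th root of unity, put $X:=z^j-1$, and consider the line
$$\bff=(X-1)(X-\zeta)+UX,\qquad U\in\C.$$
The roots of $X$ map to the fixed point $\zeta$. The roots of $X-1$ map to $U$, those of $X-\zeta$ map to $\zeta U$, and $\bff(\zeta U)=\bff(U)$. By Theorem~\ref{dense}, these $3j=d+m-1$ points are simultaneously preperiodic for infinitely many $U$.
\end{example}

The components constructed so far are linear, but this is not always so.

\begin{example}\label{ex2}
Let $d=9$ and $m=8$, and put $X:=z^3+3z+4$. Take as starting points the $12$ roots of $X(X^3-1)$, so that $r=5$. Consider the hyperbola
$$\bff=X^3+\alpha X^2-\alpha^{-1}X-1,\qquad\alpha\in\C^*.$$
The roots of $X$ map to the fixed point $-1$. If $\omega^3=1$, the roots of $X-\omega$ map to $y=\alpha\omega^2-\alpha^{-1}\omega$. Here $X(y)=\alpha^3-\alpha^{-3}+4$ does not depend on $\omega$. So the hyperbola lies in the Zariski closure of $\prep(c_1,\dots,c_{12})$, by Theorem~\ref{dense}.

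It is a component of this closure. Otherwise it would lie in a component of dimension $2$, by Theorem~\ref{main}. By Proposition~\ref{blocks}, its point at infinity $X$ would then be a linear combination of two polynomials supported on disjoint sets of starting points, each of size at least $5$. This is impossible, because $X$ is nonzero at exactly $9$ of the $12$ starting points.
\end{example}

\end{document}
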